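\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sineb}{\operatorname{Sine}_\beta}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the bulk scaling limit\\ of the Laguerre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacquot and Valk\'o proved that for every $\beta>0$ the $\beta$-Laguerre ensemble converges in the bulk to the $\Sineb$ process. We give a shorter proof, which needs no estimate on the eigenvalue recursion near or beyond its turning point. The diffusive part of the recursion shows that every limit point dominates $\Sineb$. Combined with the law of the spectral weights, it also shows that no limit point has larger intensity. The proof covers a wider range of parameters than the original one.
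\end{abstract}

\section{Introduction}

Let $A$ be a rectangular matrix of independent real, complex or quaternion Gaussians. The eigenvalues of the Wishart matrix $AA^*$ have a joint density proportional to
\begin{equation}\label{eq:Lag}
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_{k=1}^n\lambda_k^{\frac\beta2(m-n)-1}e^{-\frac\beta2\lambda_k},
\end{equation}
with $\beta=1,2$ or $4$. For arbitrary $\beta>0$ and real $m>n$, this law on $\R_+^n$ is known as the $\beta$-Laguerre ensemble. With the weight $e^{-\beta\lambda^2/4}$ on $\R$ one obtains the $\beta$-Hermite ensemble instead. Valk\'o and Vir\'ag \cite{VV} found the bulk limit of the latter, a point process of intensity $1/(2\pi)$ called $\Sineb$.

When $m/n\to\gamma\in[1,\infty)$, the points of \eqref{eq:Lag}, divided by $n$, follow the Marchenko--Pastur density
\[
\sigma^\gamma(x)=\frac{\sqrt{(x-c_-)(c_+-x)}}{2\pi x},\qquad c_-<x<c_+,\qquad c_\pm=(\sqrt\gamma\pm1)^2 .
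\]
The purpose of this paper is to give a short proof of the following result. Convergence of point processes is in law, for the vague topology.

\begin{theorem}[Jacquot and Valk\'o \cite{JV}]\label{thm:main}
Let $\beta>0$, let $\Lambda_n^L$ have the law \eqref{eq:Lag}, and suppose $m/n\to\gamma\in[1,\infty)$. For every $c\in(c_-,c_+)$,
\[
2\pi\sigma^\gamma(c)\,(\Lambda_n^L-cn)\Rightarrow\Sineb .
\]
\end{theorem}

In \cite{JV} this is deduced from a stronger statement, in which $m/n$ may diverge and the center may approach an edge. Our Theorem \ref{thm:second} contains that statement, and removes its restriction at the lower edge when $m/n\to1$. For the limits at the edges themselves see \cite{RRV,RR,LVX}.

The proof in \cite{JV}, modeled on \cite{VV}, follows the phase of a three-term recursion through three stretches. On the first, the phase converges to a diffusion. The second leads up to the turning point of the recursion, and is handled with exponential sums and a Gronwall argument. The third uses the soft edge limit of \cite{RRV} with general boundary conditions. The work on the last two stretches serves to show that they create no extra eigenvalues.

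We analyze only the first stretch. By monotonicity the rest of the matrix can only add eigenvalues, so every limit point dominates $\Sineb$. The same diffusion shows that the Weyl function of the whole matrix is asymptotically Cauchy at each real point. The residues of this function are independent gamma variables, and this turns the Cauchy law into a sharp upper bound on the intensity. There is then no room for extra points.

Several ingredients come from earlier work. The forward and target phases, the diffusion limit and the use of an asymptotically uniform phase are from \cite{VV,JV}; see \cite{KS} for the circular ensemble. What we need of them is proved here. Complex Pr\"ufer variables and averaging by summation by parts are standard, see for example \cite{KLS}. The closest precedent for our use of the weights is the work of Painchaud and Paquette \cite{PP} on the transition from the soft edge to the bulk. They prove convergence of Weyl functions, which for $\beta>2$ involves the boundary condition at the far end, and then pass to eigenvalues through the gamma weights of both operators (see also \cite{Palm}). Aizenman and Warzel \cite{AW} showed that the Cauchy law is typical for boundary values of random Herglotz functions. To our knowledge, the new step is to replace all estimates at the far end by a one-sided comparison and an intensity bound.

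There are other routes to $\Sineb$. The universality theorems of \cite{BEY,Sh,BFG} compare a general potential with the Hermite ensemble, whose limit is supplied by \cite{VV}. Bourgade and Huang \cite{BH} characterize $\Sineb$ by loop equations when $\beta$ is rational. Chabredier and Lebl\'e \cite{CL} derive the Hermite limit from local laws, the DLR equations and the uniqueness of the free energy minimizer. These methods reach many more models than ours, but they need much more machinery. Apart from textbook results, we use only the matrix model of \cite{DE} and the definition and intensity of $\Sineb$.

Section \ref{s:prep} sets up the matrix model and states the general theorem. Section \ref{s:proof} reduces it to two propositions, which are proved in the remaining sections.

\section{Preparatory steps}\label{s:prep}

\subsection{Tridiagonal representation and spectral weights}

Let $b_0,b_1,\dots,b_{2n-1}$ be independent and positive, with $\beta b_j^2$ a chi-square variable with $\beta\kappa_j$ degrees of freedom, where
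\[
\kappa_{2\ell}=n-\ell,\qquad \kappa_{2\ell-1}=m-\ell .
\]
Let $A$ be the $n\times n$ lower bidiagonal matrix with diagonal $b_1,b_3,\dots,b_{2n-1}$ and subdiagonal $b_2,b_4,\dots,b_{2n-2}$. Denote its singular values by $s_1<\dots<s_n$.

\begin{theorem}[Dumitriu and Edelman {\cite[Theorem 3.4]{DE}}]
The eigenvalues $s_k^2$ of $AA^T$ form the ensemble \eqref{eq:Lag}. Let $q_k\ge0$ be the first coordinate of the $k$th unit eigenvector. Then $(q_1,\dots,q_n)$ is independent of the eigenvalues, and has the law of $n$ independent $\chi_\beta$ variables normalized to unit length.
\end{theorem}

The extra variable $b_0$ undoes the normalization: the weights $g_k=b_0^2q_k^2$ are independent copies of $\chi^2_\beta/\beta$, and they are independent of $(s_1,\dots,s_n)$. In particular,
\begin{equation}\label{eq:G}
\E e^{-ag_k}=e^{-G(a)},\qquad G(a)=\tfrac\beta2\log(1+2a/\beta),\qquad a\ge0 .
\end{equation}

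As in \cite{DF,JV}, let $T$ be the symmetric tridiagonal matrix of size $2n$ with zero diagonal and off-diagonal entries $b_1,\dots,b_{2n-1}$. Let $T_j$ be $T$ without its first $j$ rows and columns, and define the Weyl functions
\[
W_j(s)=b_j^2\,[(s-T_j)^{-1}]_{11}.
\]
The function $W_j$ depends only on $b_j,b_{j+1},\dots$, and by the spectral theorem it decreases between its poles. The Schur complement formula gives
\begin{equation}\label{eq:Wrec}
W_{j+1}(s)=s-b_j^2/W_j(s).
\end{equation}
Listing the odd indices first turns $T$ into $\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$. So its eigenvalues are $\pm s_k$, and
\begin{equation}\label{eq:W0}
W_0(s)=b_0^2\,s\,[(s^2-AA^T)^{-1}]_{11}=\sum_{k=1}^n\frac{g_k}2\Big(\frac1{s-s_k}+\frac1{s+s_k}\Big).
\end{equation}

\subsection{Bulk limit of the singular values}

\begin{theorem}\label{thm:second}
Let $\beta>0$, $m=m(n)>n$ and $\mu=\mu_n\in(\sqrt m-\sqrt n,\sqrt m+\sqrt n)$. Set
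\[
n_0=n-\frac{(m-n-\mu^2)^2}{4\mu^2}\in(0,n],\qquad
\delta_n=\frac{\sqrt{mn}}{\mu\,n_0^{3/2}} .
\]
If $\delta_n\to0$, then the point process $\Xi_n$ formed by the points $\xi_k=4\sqrt{n_0}\,(s_k-\mu)$ converges to $\Sineb$.
\end{theorem}

Since $\mu<2\sqrt m$ and $n_0\le\sqrt{mn}$, the hypothesis implies $n_0\to\infty$ and $\mu\sqrt{n_0}\to\infty$. Hence the rescaled negative eigenvalues $\xi_k^-=4\sqrt{n_0}(-s_k-\mu)$ of $T$ tend to $-\infty$ uniformly, and including them would not change the limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mu=\sqrt{cn}$. Then $n_0/n\to\pi^2c\,\sigma^\gamma(c)^2>0$, so $\delta_n\to0$. The map taking $4\sqrt{n_0}(s-\mu)$ to $2\pi\sigma^\gamma(c)(s^2-cn)$, for $s>0$, is increasing and converges locally uniformly to the identity. Now apply Theorem \ref{thm:second}.
\end{proof}

\begin{remark}
The parameter called $n_0$ in \cite{JV} is ours minus $1/2$, which does not affect the limit. The general theorem there \cite[Theorem 8]{JV} has two hypotheses. The first is $(n-n_0)^{1/3}/(n_0-\frac12)\to0$, and it implies $n_0^3/n\to\infty$. The second is that either $\liminf m/n>1$, or $m/n\to1$ and $\liminf\mu/\sqrt n>0$. It implies $\liminf\mu^2/m>0$. Together they give $\delta_n\to0$, so Theorem \ref{thm:second} contains that theorem.

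Suppose next that $m/n\to1$, $\mu\le\sqrt n$ and $D=\mu\sqrt n-(m-n)/2>0$. Factoring $n_0$ as a difference of squares gives $n_0\ge D\sqrt n/(2\mu)$, so
\[
\delta_n^{-2}\ge\frac nm\cdot\frac{D^3}{8D+4(m-n)} .
\]
If $m-n$ is bounded away from zero, it therefore suffices that $D(m-n)^{-1/3}\to\infty$. This is the condition proposed in \cite[Remark 10]{JV}.
\end{remark}

\subsection{The $\Sineb$ process}

Let $Z$ be a complex Brownian motion whose real and imaginary parts are independent and standard. For $p=(\lambda,u)\in\R\times[0,2\pi]$, let $\alpha_p$ be the solution on $[0,1)$ of
\begin{equation}\label{eq:sde}
d\alpha_p=\frac{\lambda\,dt}{2\sqrt{1-t}}+\sqrt{\frac2{\beta(1-t)}}\,\Re\big[(e^{-i\alpha_p}-1)\,dZ\big],\qquad\alpha_p(0)=u,
\end{equation}
and put $N(p)=\frac1{2\pi}\lim_{t\to1}\alpha_p(t)$. For $u=0$ this limit exists a.s., is an integer, and has mean $\lambda/(2\pi)$. A version of $\lambda\mapsto N(\lambda,0)$ is the counting function of a point process, and this is the definition of $\Sineb$. See \cite[Proposition 9 and Remark 10]{VV}, where the time variable is $-\frac2\beta\log(1-t)$.

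For general $u$ the limit exists as well, and
\begin{equation}\label{eq:bern}
N(\lambda,u)-N(\lambda,0)\ \text{ is a Bernoulli variable with mean } u/(2\pi).
\end{equation}
Indeed, $\alpha=\alpha_{(\lambda,u)}-\alpha_{(\lambda,0)}$ solves \eqref{eq:sde} with no drift and with the Brownian motion $\int e^{-i\alpha_{(\lambda,0)}}dZ$. So do the constants $0$ and $2\pi$. By uniqueness $\alpha$ is a martingale in $[0,2\pi]$, started from $u$. It converges, and its quadratic variation $\frac2\beta\int_0^1|e^{i\alpha}-1|^2(1-t)^{-1}dt$ is finite, so the limit is $0$ or $2\pi$.

\section{The main steps of the proof of Theorem \ref{thm:second}}\label{s:proof}

From now on we assume $\delta_n\to0$ and write $s=\mu+\lambda/(4\sqrt{n_0})$. Let $x_0=(\mu^2-m+n)/(2\mu)$. We rescale the Weyl function \eqref{eq:W0} to
\begin{equation}\label{eq:M}
M_n(\lambda)=\frac{x_0-W_0(s)}{\sqrt{n_0}}
=\frac{x_0}{\sqrt{n_0}}+\sum_{k=1}^n\Big(\frac{2g_k}{\xi_k-\lambda}+\frac{2g_k}{\xi_k^--\lambda}\Big).
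\end{equation}
The next two propositions are proved in Section \ref{s:count}, both from the same diffusion limit.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $\lambda_0<\dots<\lambda_d$. For large $n$ there are random variables $K_{n,i}\le\Xi_n(\lambda_{i-1},\lambda_i]$ such that
\[
(K_{n,i})_{1\le i\le d}\Rightarrow\big(N(\lambda_i,0)-N(\lambda_{i-1},0)\big)_{1\le i\le d}.
\]
\end{proposition}

\begin{proposition}[Cauchy law]\label{prop:cauchy}
For each $\lambda\in\R$, the law of $M_n(\lambda)$ converges to the standard Cauchy distribution.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $\rho(\lambda)=2/(1+\lambda^2)$ and $a>0$. The function $e^{iaM_n}$ is analytic and bounded by $1$ in the upper half-plane, so it is the Poisson integral of its boundary values. By Proposition \ref{prop:cauchy} and dominated convergence,
\[
\E e^{iaM_n(i)}=\frac1{2\pi}\int\rho(\lambda)\,\E e^{iaM_n(\lambda)}\,d\lambda\longrightarrow e^{-a}.
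\]
On the other hand, \eqref{eq:M} gives $|e^{iaM_n(i)}|\le\exp(-a\sum_kg_k\rho(\xi_k))$. Integrating out the weights with \eqref{eq:G}, we obtain
\begin{equation}\label{eq:laplace}
\liminf_{n\to\infty}\E\exp\Big(-\int G(a\rho)\,d\Xi_n\Big)\ge e^{-a}.
\end{equation}

Let $I$ be a compact interval and $c=\min_IG(a\rho)>0$. The expectation in \eqref{eq:laplace} is at most $\pr(\Xi_n(I)\le R)+e^{-cR}$. Taking $a$ small and then $R$ large shows that $\Xi_n(I)$ is tight. Thus $(\Xi_n)$ is tight, and it remains to identify an arbitrary subsequential limit $\Xi$.

The integral of a nonnegative continuous function is lower semicontinuous in the vague topology, so \eqref{eq:laplace} passes to $\Xi$. In particular,
\[
\E\Big[\frac{1-\exp(-\int_IG(a\rho)\,d\Xi)}a\Big]\le\frac{1-e^{-a}}a\le1 .
\]
Let $a\to0$, using $G'(0)=1$ and Fatou's lemma, and then let $I\uparrow\R$. This gives
\begin{equation}\label{eq:upper}
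\E\int\rho\,d\Xi\le1=\int\rho(\lambda)\,\frac{d\lambda}{2\pi}.
\end{equation}

Now take $\lambda_0<\dots<\lambda_d$ outside the countable set of fixed atoms of $\Xi$. Along a further subsequence, the two vectors $(K_{n,i})_i$ and $(\Xi_n(\lambda_{i-1},\lambda_i])_i$ of Proposition \ref{prop:lower} converge jointly. The limit is a coupling in which
\begin{equation}\label{eq:dom}
\Xi(\lambda_{i-1},\lambda_i]\ge N(\lambda_i,0)-N(\lambda_{i-1},0),\qquad 1\le i\le d .
\end{equation}
Taking expectations shows that the intensity measure of $\Xi$ is at least $d\lambda/(2\pi)$. Since $\rho>0$, it equals $d\lambda/(2\pi)$ by \eqref{eq:upper}. The two sides of \eqref{eq:dom} therefore have the same finite mean, so they agree a.s. These counts determine the law of $\Xi$, which is thus $\Sineb$.
\end{proof}

\section{Phase functions}\label{s:phase}

Fix an integer $0\le L<2n_0-1$. For $0\le j\le L$ define
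\[
z_j=x_j+iy_j,\qquad x_j=\frac{\mu^2-(-1)^j(m-n)}{2\mu},\qquad y_j=\sqrt{n_0-\lceil j/2\rceil},
\]
and let $\theta_j=\Arg z_j\in(0,\pi)$, where $\Arg$ is the principal argument. These points are chosen so that
\begin{equation}\label{eq:z}
x_j+x_{j+1}=\mu,\qquad|z_j|^2=\kappa_j=\E b_j^2 .
\end{equation}
We write $b_j^2=|z_j|^2+|z_j|X_j$. The $X_j$ are independent, and the chi-square moments give
\begin{equation}\label{eq:moments}
\E X_j=0,\qquad\E X_j^2=\frac2\beta,\qquad\E X_j^4=\frac{12}{\beta^2}+\frac{48}{\beta^3\kappa_j}.
\end{equation}

Call $\vfi\in\R$ a \emph{phase} of $r\in\R\cup\{\infty\}$ at level $j$ if
\[
e^{i\vfi}=\frac{r-z_j}{r-\bar z_j},\qquad\text{that is,}\qquad r=x_j-y_j\cot(\vfi/2).
\]
Given $p=(\lambda,u)$, we solve the recursion \eqref{eq:Wrec} from the point with phase $\vfi_0=u$:
\[
r_0=x_0-y_0\cot(u/2),\qquad r_{j+1}=s-b_j^2/r_j .
\]

\begin{lemma}\label{lem:step}
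Let $j<L$ and let $\vfi_j$ be a phase of $r_j$ at level $j$. Put $\psi_j=\vfi_j-\theta_j$, $w_j=s-\mu+i(y_j-y_{j+1})$ and
\begin{equation}\label{eq:zeta}
\zeta_j=\frac i{2y_j}\Big[w_j\big(1-e^{i(\theta_j-\psi_j)}\big)+X_j\big(e^{-i\psi_j}-e^{i\theta_j}\big)\Big].
\end{equation}
Then $1+\zeta_j\notin(-\infty,0]$, and a phase of $r_{j+1}$ at level $j+1$ is given by
\begin{equation}\label{eq:step}
\vfi_{j+1}=\vfi_j-2\theta_j+\Delta_j,\qquad\Delta_j=2\Arg(1+\zeta_j).
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $j$. The identities
\[
\frac1{r-z}=\frac{e^{-i\vfi}-1}{2iy},\qquad\frac r{r-z}=\frac{ze^{-i\vfi}-\bar z}{2iy}
\]
show that $\zeta=(wr-|z|X)/(\bar z(r-z))$. For $r\ne0$, including $r=\infty$, we get from \eqref{eq:z}
\[
r_{j+1}-z_{j+1}=\bar z+w-\frac{|z|^2+|z|X}r=\Big(\bar z-\frac{|z|^2}r\Big)(1+\zeta).
\]
The left side and the first factor on the right both lie in the open lower half-plane, so $1+\zeta\notin(-\infty,0]$. Dividing the equation by its complex conjugate gives \eqref{eq:step}. If $r=0$, then $1+\zeta=b^2/|z|^2>0$ and $\vfi-2\theta\in2\pi\Z$, which is a phase of $r_{j+1}=\infty$.
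\end{proof}

We define $\vfi_j(p)$ by \eqref{eq:step}. It depends only on $b_0,\dots,b_{j-1}$, and by the lemma it is continuous in $p$.

Let the target phase $\vfi_L^\odot(\lambda)$ be the continuous choice of phase of $W_L(s)$ at level $L$ with $\vfi_L^\odot(0)\in[0,2\pi)$. It is nonincreasing in $\lambda$ and independent of $b_0,\dots,b_{L-1}$. We will need no estimate on it.

The sequences $r_j$ and $W_j(s)$ evolve by the same bijections of $\R\cup\{\infty\}$, so they agree at $j=L$ exactly when they agree at $j=0$. Since $y_0=\sqrt{n_0}$, this reads
\begin{equation}\label{eq:match}
\vfi_L(\lambda,u)-\vfi_L^\odot(\lambda)\in2\pi\Z\quad\Longleftrightarrow\quad M_n(\lambda)=\cot(u/2).
\end{equation}
For $u=0$ the right side means that $\lambda$ is a pole of $M_n$.

\section{SDE limit for the phase function}\label{s:sde}

In this section we fix $\tau\in(0,1)$ and finitely many parameters $p$, among them $(0,0)$. We set $L=\lfloor2n_0\tau\rfloor$ and $t_j=j/(2n_0)$, and take $n$ large. Implicit constants may depend on $\beta$, $\tau$ and these parameters. The symbols $\E_j$ and $\Cov_j$ denote conditioning on $b_0,\dots,b_{j-1}$. A tilde marks quantities belonging to a second parameter $\tilde p$, which may equal $p$.

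\subsection{Single step estimates}

Let $\vartheta_j(t)=\Arg(x_j+i\sqrt{n_0(1-t)})$. This function depends on $j$ only through its parity, and
\begin{equation}\label{eq:dtheta}
\vartheta_j'(t)=-\frac{\sin2\vartheta_j(t)}{4(1-t)}.
\end{equation}
Since $y_j^2=n_0(1-t_j)+O(1)$, we have $\theta_j=\vartheta_j(t_j)+O(n_0^{-1})$. Up to errors $O(n_0^{-2})$, we also have
\begin{equation}\label{eq:coeff}
\frac1{y_j^2}\approx\frac1{n_0(1-t_j)},\qquad
\frac{w_j}{y_j}\approx\frac1{2n_0}\Big(\frac\lambda{2\sqrt{1-t_j}}+i\,\frac{\mathbf 1_{j\text{ even}}}{1-t_j}\Big).
\end{equation}
In particular $\zeta_j=O(|X_j|n_0^{-1/2}+n_0^{-1})$. Taylor expansion gives
\[
\Delta_j=O(|\zeta_j|),\qquad
\Delta_j=2\Im\zeta_j+O(|\zeta_j|^2),\qquad
\Delta_j=\Im(2\zeta_j-\zeta_j^2)+O(|\zeta_j|^3).
\]
These bounds hold for large $\zeta_j$ too, because $\Arg$ is bounded. Inserting \eqref{eq:zeta} and using \eqref{eq:moments}, we find $\E_j\Delta_j^4=O(n_0^{-2})$ and
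\begin{align}
\E_j\Delta_j&=\Re\Big[\frac{w_j}{y_j}\big(1-e^{i(\theta_j-\psi_j)}\big)\Big]
+\frac{\Im\big[(e^{-i\psi_j}-e^{i\theta_j})^2\big]}{2\beta y_j^2}+O(n_0^{-3/2}),\label{eq:mean}\\
\E_j\Delta_j\tilde\Delta_j&=\frac2{\beta y_j^2}(\cos\psi_j-\cos\theta_j)(\cos\tilde\psi_j-\cos\theta_j)+O(n_0^{-3/2}).\label{eq:cov}
\end{align}
Both expressions are $O(n_0^{-1})$. The next lemma removes their oscillating terms.

\begin{lemma}\label{lem:avg}
Let $\Phi_j$ be one of the sequences $\psi_j$, $\psi_j+\pi j$, $\psi_j+\tilde\psi_j$. Let $f$ be a complex $C^1$ function on $[0,\tau]$, possibly depending on $n$, with $|f|+|f'|=O(1)$. Then
\[
\E\max_{\ell\le L}\Big|\frac1{n_0}\sum_{j<\ell}f(t_j)e^{i\Phi_j}\Big|=O(\delta_n).
\]
\end{lemma}

\begin{proof}
Put $\Theta=\vartheta_0+\vartheta_1$ and $y=\sqrt{n_0(1-t)}$. The product $(x_0+iy)(x_1+iy)$ has argument $\Theta(t)$, imaginary part $\mu y$ and modulus at most $\sqrt{mn}$. Together with \eqref{eq:dtheta} this gives, on $[0,\tau]$,
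\begin{equation}\label{eq:Theta}
\sin\Theta\ge\frac{\sqrt{1-\tau}}{n_0\delta_n},\qquad
\Theta'=-\frac{\sin\Theta\,\cos(\vartheta_0-\vartheta_1)}{2(1-t)}=O(\sin\Theta).
\end{equation}
By \eqref{eq:step}, $\psi_{j+1}-\psi_j=-\theta_j-\theta_{j+1}+\Delta_j$. Hence
\[
\Phi_{j+1}-\Phi_j=\omega(t_j)+\eps_j,\qquad|\E_j\eps_j|+\E_j\eps_j^2=O(n_0^{-1}),
\]
where $\omega$ is $-\Theta$, $\pi-\Theta$ or $-2\Theta$, respectively. In each case $|e^{i\omega}-1|\ge\sin\Theta$. So by \eqref{eq:Theta} the function $F=f/(n_0(e^{i\omega}-1))$ satisfies $|F|+|F'|=O(\delta_n)$. Now write
\[
\frac{f(t_j)}{n_0}e^{i\Phi_j}=F(t_j)\big(e^{i\Phi_{j+1}}-e^{i\Phi_j}\big)-F(t_j)e^{i(\Phi_j+\omega(t_j))}\big(e^{i\eps_j}-1\big).
\]
Summation by parts bounds the partial sums of the first term by $O(\delta_n)$. The second term has conditional mean $O(\delta_n/n_0)$ and conditional second moment $O(\delta_n^2/n_0)$. Since $L\le2n_0$, the means add up to $O(\delta_n)$, and Doob's inequality bounds the expected maximum of the remaining martingale by $O(\delta_n)$.
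\end{proof}

\subsection{The continuum limit}

We use the standard diffusion approximation theorem \cite[Chapter 7, Theorem 4.1]{EK}, with time added as a coordinate, in the following form. Let $B(t,\eta)$ and $\Sigma(t,\eta)$ be bounded and Lipschitz on $[0,\tau]\times\R^d$. For each $n$ let $(Y_j)_{j\le L}$ be an adapted sequence in $\R^d$ with a fixed initial value and increments $H_j=Y_{j+1}-Y_j$. Suppose that $\sum_j\E|H_j|^4\to0$, and that
\[
\sum_{j<\ell}\Big(\E_jH_j-\frac{B(t_j,Y_j)}{2n_0}\Big)
\quad\text{and}\quad
\sum_{j<\ell}\Big(\Cov_jH_j-\frac{\Sigma\Sigma^T(t_j,Y_j)}{2n_0}\Big)
\]
tend to zero uniformly in $\ell\le L$, in probability. Then $Y_L$ converges in law to the value at time $\tau$ of the diffusion with drift $B$, diffusion coefficient $\Sigma$ and the same initial value.

\begin{proposition}\label{prop:sde}
\begin{enumerate}
\item[(a)] $\vfi_L(p)-\vfi_L(0,0)\Rightarrow\alpha_p(\tau)$, jointly in the parameters $p$.
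\item[(b)] $\limsup_n|\E e^{ik\vfi_L(p)}|\le(1-\tau)^{k^2/\beta}$ for each $p$ and each $k\in\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplied out, the main terms of \eqref{eq:mean} and \eqref{eq:cov} are
\begin{gather*}
\Re\frac{w_j}{y_j}+\frac{\sin2\theta_j}{2\beta y_j^2}
-\Big\{\Re\Big[\frac{w_j}{y_j}e^{i(\theta_j-\psi_j)}\Big]+\frac{2\sin(\theta_j-\psi_j)+\sin2\psi_j}{2\beta y_j^2}\Big\},\\
\frac{\cos(\vfi_j-\tilde\vfi_j)+2\cos^2\theta_j}{\beta y_j^2}
+\Big\{\frac{\cos(\psi_j+\tilde\psi_j)-2\cos\theta_j\,(\cos\psi_j+\cos\tilde\psi_j)}{\beta y_j^2}\Big\}.
\end{gather*}
Consider the terms in braces. By \eqref{eq:dtheta} and \eqref{eq:coeff}, the coefficients of $e^{\pm i\psi_j}$ and $e^{\pm i\tilde\psi_j}$ have the form
\[
n_0^{-1}\big(f_1(t_j)+(-1)^jf_2(t_j)\big)+O(n_0^{-2}),
\]
with $f_1,f_2$ as in Lemma \ref{lem:avg}. The coefficients of $e^{\pm2i\psi_j}$ and $e^{\pm i(\psi_j+\tilde\psi_j)}$ have this form with $f_2=0$. (This is the reason for shifting the phase by $\theta_j$.) So the lemma applies to every term in braces. Up to errors that tend to zero uniformly in $\ell\le L$, in probability, we are left with
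\begin{align}
\sum_{j<\ell}\E_j\Delta_j&\approx\frac1{2n_0}\sum_{j<\ell}\frac\lambda{2\sqrt{1-t_j}}+c_\ell,\label{eq:summean}\\
\sum_{j<\ell}\Cov_j(\Delta_j,\tilde\Delta_j)&\approx\frac1{2n_0}\sum_{j<\ell}\frac{2\cos(\vfi_j-\tilde\vfi_j)}{\beta(1-t_j)}+v_\ell.\label{eq:sumcov}
\end{align}
Here $c_\ell=\sum_{j<\ell}\sin2\theta_j/(2\beta y_j^2)$ and $v_\ell=\sum_{j<\ell}2\cos^2\theta_j/(\beta y_j^2)\ge0$. They are deterministic, bounded, and the same for all parameters.

(a) The difference $\vfi_j(p)-\vfi_j(0,0)$ starts at $u$ and has increments $\Delta_j(p)-\Delta_j(0,0)$, so $c_\ell$ and $v_\ell$ cancel. The remaining drift is that of \eqref{eq:sde}. For two such differences, with current values $\alpha$ and $\tilde\alpha$, the remaining covariance per unit time is
\[
\frac{2\big(\cos(\alpha-\tilde\alpha)-\cos\alpha-\cos\tilde\alpha+1\big)}{\beta(1-t)}
=\frac2{\beta(1-t)}\Re\big[(e^{-i\alpha}-1)(e^{i\tilde\alpha}-1)\big],
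\]
which is also that of \eqref{eq:sde}. The fourth moments of the increments sum to $O(n_0^{-1})$, so the approximation theorem applies.

(b) By \eqref{eq:step} and \eqref{eq:summean}, $\vfi_L(p)$ is the sum of a deterministic number, the martingale $\sum_{j<L}(\Delta_j-\E_j\Delta_j)$, and a term tending to zero in probability. Consider any subsequence along which $v_L$ has a limit $v\ge0$. By \eqref{eq:sumcov} with $\tilde p=p$, the sum of the conditional variances converges in probability to $V=\frac2\beta\log\frac1{1-\tau}+v$. The fourth moment bound gives Lyapunov's condition. The martingale central limit theorem now shows that $|\E e^{ik\vfi_L(p)}|\to e^{-k^2V/2}\le(1-\tau)^{k^2/\beta}$.
\end{proof}

\section{Counting eigenvalues}\label{s:count}

For $p=(\lambda,u)$ and a second parameter $\tilde p$, set
\[
K_n(p,\tilde p)=\Big\lfloor\frac{\vfi_L(\tilde p)-\vfi_L^\odot(\lambda)}{2\pi}\Big\rfloor-\Big\lfloor\frac{\vfi_L(p)-\vfi_L^\odot(\lambda)}{2\pi}\Big\rfloor .
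\]
The target phase is evaluated at the same point $\lambda$ in both terms.

\begin{lemma}\label{lem:round}
Given finitely many pairs $(p,\tilde p)$, one can choose $L=L_n<2n_0-1$ so that $K_n(p,\tilde p)\Rightarrow N(\tilde p)-N(p)$, jointly in these pairs.
\end{lemma}

\begin{proof}
Take $L=\lfloor2n_0\tau_n\rfloor$. If $\tau_n\to1$ slowly enough, then Proposition \ref{prop:sde} and a diagonal argument give
\[
Q_n:=\frac{\vfi_L(\tilde p)-\vfi_L(p)}{2\pi}\Rightarrow N(\tilde p)-N(p)
\]
jointly in the pairs, and $\E e^{ik\vfi_L(p)}\to0$ for every integer $k\ne0$. The target phase is independent of $\vfi_L(p)$, so the nonzero Fourier coefficients of $\vfi_L(p)-\vfi_L^\odot(\lambda)$ also tend to zero. Thus $R_n=(\vfi_L(p)-\vfi_L^\odot(\lambda))/(2\pi)$ is asymptotically uniform modulo $1$.

The limit of $Q_n$ is an integer, so $\operatorname{dist}(Q_n,\Z)<\operatorname{dist}(R_n,\Z)$ with probability tending to one. On this event $K_n(p,\tilde p)=\lfloor R_n+Q_n\rfloor-\lfloor R_n\rfloor$ is the integer nearest to $Q_n$.
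\end{proof}

We apply the lemma twice, first varying $\lambda$ and then varying $u$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $K_{n,i}=K_n((\lambda_{i-1},0),(\lambda_i,0))$, with $L$ from Lemma \ref{lem:round}. These variables have the required limit. Put $h(\lambda)=(\vfi_L(\lambda,0)-\vfi_L^\odot(\lambda))/(2\pi)$. Since the target phase is nonincreasing,
\[
K_{n,i}\le\lfloor h(\lambda_i)\rfloor-\lfloor h(\lambda_{i-1})\rfloor .
\]
By the intermediate value theorem, $h$ is an integer at no fewer than $K_{n,i}$ points of $(\lambda_{i-1},\lambda_i]$. By \eqref{eq:match} these points are poles of $M_n$. For large $n$ all the $\xi_k^-$ lie below $\lambda_0$, so they are points of $\Xi_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cauchy}]
Define $U_n\in(0,2\pi]$ by $M_n(\lambda)=\cot(U_n/2)$. Fix $u\in(0,2\pi)$ and apply Lemma \ref{lem:round} to the pairs $((\lambda,0),(\lambda,u))$ and $((\lambda,u),(\lambda,2\pi))$. By the intermediate value theorem and \eqref{eq:match}, if $K_n\ge1$ for the first pair then $U_n\le u$, and if $K_n\ge1$ for the second pair then $U_n>u$. Hence \eqref{eq:bern} gives
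\[
\liminf_{n\to\infty}\pr(U_n\le u)\ge\frac u{2\pi},\qquad
\liminf_{n\to\infty}\pr(U_n>u)\ge1-\frac u{2\pi}.
\]
So $U_n$ is asymptotically uniform, and $\cot(U_n/2)$ converges to the standard Cauchy law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and S.~Warzel. On the ubiquity of the Cauchy distribution in spectral problems. \emph{Probab. Theory Related Fields}, 163:61--87, 2015.

\bibitem{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet. Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.}, 338:589--619, 2015.

\bibitem{BEY} P.~Bourgade, L.~Erd\H{o}s and H.-T.~Yau. Universality of general $\beta$-ensembles. \emph{Duke Math. J.}, 163:1127--1190, 2014.

\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics, 2026. arXiv:2607.07617.

\bibitem{CL} S.~Chabredier and T.~Lebl\'e. DLR variational principle for the one-dimensional log-gas and another proof of existence of $\Sineb$, 2026. arXiv:2611.19271.

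\bibitem{DE} I.~Dumitriu and A.~Edelman. Matrix models for beta ensembles. \emph{J. Math. Phys.}, 43:5830--5847, 2002.

\bibitem{DF} I.~Dumitriu and P.~Forrester. Tridiagonal realization of the anti-symmetric Gaussian $\beta$-ensemble, 2009. arXiv:0904.2216.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, New York, 1986.

\bibitem{JV} S.~Jacquot and B.~Valk\'o. Bulk scaling limit of the Laguerre ensemble. \emph{Electron. J. Probab.}, 16:314--346, 2011. Numbering refers to the preprint arXiv:1006.1370 of June 2010.

\bibitem{KS} R.~Killip and M.~Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.}, 146:361--399, 2009.

\bibitem{KLS} A.~Kiselev, Y.~Last and B.~Simon. Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators. \emph{Comm. Math. Phys.}, 194:1--45, 1998.

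\bibitem{LVX} Y.~Li, B.~Valk\'o and J.~Xu. Soft edge limit of the Laguerre beta-ensemble at the lower edge, 2026. arXiv:2607.08536.

\bibitem{PP} V.~Painchaud and E.~Paquette. Operator level soft edge to bulk transition in $\beta$-ensembles via canonical systems, 2025. arXiv:2502.10305.

\bibitem{RR} J.~A.~Ram\'irez and B.~Rider. Diffusion at the random matrix hard edge. \emph{Comm. Math. Phys.}, 288:887--906, 2009.

\bibitem{RRV} J.~A.~Ram\'irez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.}, 24:919--944, 2011.

\bibitem{Sh} M.~Shcherbina. Change of variables as a method to study general $\beta$-models: bulk universality. \emph{J. Math. Phys.}, 55:043504, 2014.

\bibitem{VV} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.}, 177:463--508, 2009.

\bibitem{Palm} B.~Valk\'o and B.~Vir\'ag. Palm measures for Dirac operators and the $\Sineb$ process. \emph{Stochastic Process. Appl.}, 163:106--135, 2023.

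\end{thebibliography}
\end{document}
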